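\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,textwidth=145mm,textheight=632pt,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\bW}{\mathbb W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cg}{\mathfrak g}
\newcommand{\ch}{\mathfrak h}
\newcommand{\X}{\mathbf X}
\newcommand{\CG}{\mathbf C_{\G}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textbf{Step~#1.}\enspace}

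\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Rectifiability without density or splitting]{$C^{m,\alpha}$-rectifiability in Carnot groups without density or splitting assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Idu and Maiale proved that a set of finite Hausdorff measure in a Carnot group is rectifiable of class $(m,\alpha)$ if it is approximated in measure by tubes around $\CG^{m,\alpha}$ surfaces, provided that it has positive lower density and that the tangent subgroups are complemented. We remove the density hypothesis in every Carnot group, for all $m\ge1$ and $\alpha\in[0,1]$. When $m+\alpha>1$ we remove both hypotheses at once, so the criterion applies to all noncritical level sets of $\R^c$-valued maps.

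In the remaining case $(m,\alpha)=(1,0)$ either hypothesis suffices, but they cannot both be dropped: the first Heisenberg group contains a purely unrectifiable curve of finite positive $\cH^2$-measure with an approximate tangent at every point. We also show that class $(m,1)$ cannot in general be improved to class $(m+1,0)$. The proof combines a stopping-time argument with a monotonicity formula for the volume of the slabs $\{|f|<t\}$ and a normal form that requires no complementary subgroup.
\end{abstract}

\maketitle

\section{Introduction}

In Euclidean space, rectifiability is determined by the infinitesimal behavior of a set. A set of finite Hausdorff measure with approximate tangent planes almost everywhere is covered, up to a null set, by countably many $C^1$ submanifolds~\cite[Theorem~15.19]{Mat95}. Following Anzellotti and Serapioni~\cite{AS94}, Santilli~\cite{San19} obtained the corresponding result for $C^{m,\alpha}$ submanifolds, with tubes of radius comparable to $r^{m+\alpha}$ in place of cones. In a Carnot group, the role of submanifolds is played by noncritical level sets of intrinsically regular maps, as in the work of Franchi, Serapioni, and Serra Cassano~\cite{FSSC01,FSSC07}. This leads to the following question.

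\begin{problem}
In a Carnot group, does approximation in measure by noncritical level sets imply rectifiability, with no further hypothesis?
\end{problem}

Earlier answers involve two additional hypotheses. The first is \emph{positive lower density}. It appears in the first-order criterion of Mattila, Serapioni, and Serra Cassano in Heisenberg groups~\cite[Theorem~3.15]{MSSC10}, in its $C^{1,\alpha}$ version~\cite{IM24}, and in the recent theorem of Idu and Maiale~\cite[Theorem~1.2]{IM26}, which treats all orders in all Carnot groups. Idu~\cite{Idu25} removed it in Heisenberg groups by means of Vittone's Rademacher theorem for intrinsic Lipschitz graphs~\cite{Vit22}. That theorem fails in some Carnot groups~\cite{JNGV21}, and the general density question is left open in~\cite[Remark~1.4]{IM26}.

The second hypothesis, common to all these criteria, is \emph{splitting}: the tangent subgroups must have a homogeneous complement. It excludes every level set of codimension greater than $n$ in $\bH^n$, and every level set of codimension at least two in a free group of step two. Without a complement, level sets are not intrinsic graphs and the area formula of~\cite{JNGV22} does not apply. Their metric behavior can be very irregular; see Kozhevnikov~\cite{Koz15} and Antonelli and Young~\cite{AY26}.

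We show that the answer to the problem is affirmative whenever $m+\alpha>1$. For $(m,\alpha)=(1,0)$ the answer is negative, but either one of the two hypotheses makes it affirmative. In particular, the theorem of Idu and Maiale holds without any density assumption.

There are two main steps. To obtain positive lower density, we descend from a fixed scale and stop when the density ratio first becomes small. The stopping balls have nearly flat centers, and it remains to bound the sum of the powers of their radii, in the spirit of the discrete Reifenberg theorem of Naber and Valtorta~\cite{NV17}. In the split case we do this with disjoint cylinders, as in~\cite[3.3.6]{Fed69} and~\cite{Idu25}. Without a splitting there are no cylinders. We then place the centers on the zero set of a $\CG^{1,\beta}$ map $f$ and prove that $t^{-c}|\{|f|<t\}|$ is almost constant in $t$, by a computation modeled on the monotonicity formula for varifolds~\cite{All72}.

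To pass from positive lower density to rectifiability, we follow the scheme of~\cite{IM26}: normal forms, a norming inequality, and Whitney extension. The normal forms in~\cite{IM26} are constant on the cosets of a complementary subgroup. Ours are normalized along horizontal segments issuing from the set, whose directions need not commute. No intrinsic graphs are used, and all orders are treated together.

\subsection{Main results}

Let $\G$ be a Carnot group of dimension $N$ and homogeneous dimension $Q$, with first layer $\cg_1$. Fix $m\in\N=\{1,2,\dots\}$, $\alpha\in[0,1]$, and an integer $c$ with $1\le c\le\dim\cg_1$ and $c<N$. Set
\[
s:=Q-c.
\]
The remaining notation is recalled in Section~\ref{sec:prelim}.

A set $S\subset\G$ is a \emph{co-horizontal surface} of codimension $c$ and class $(m,\alpha)$ if each $p\in S$ has an open neighborhood $\Omega$ with $S\cap\Omega=f^{-1}(0)$, where $f\in[\CG^{m,\alpha}(\Omega)]^c$ has surjective Pansu differential everywhere; compare~\cite{Koz15,MM26}. We call $S$ \emph{split at $p$} if $f$ can be chosen so that $\ker d_Hf(p)$ has a complementary homogeneous subgroup, and \emph{split} if this holds at all its points. The split surfaces are the $(N-c)$-dimensional $\G$-regular surfaces of~\cite[Definition~3.1]{IM26}.

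\begin{definition}\label{def:tube}
Let $S$ be a co-horizontal surface of codimension $c$ and class $(m,\alpha)$, and let $p\in S$. A set $E$ is \emph{$(m,\alpha)$-approximated by $S$ at $p$} if
\begin{equation}\label{eq:tube}
\lim_{r\downarrow0}r^{-s}\cH^s\bigl(\{q\in E\cap B_r(p):d(q,S)>\lambda r^{m+\alpha}\}\bigr)=0
\end{equation}
for some $\lambda>0$ when $\alpha>0$, and for every $\lambda>0$ when $\alpha=0$.
\end{definition}

This is the condition of~\cite[Definition~1.1]{IM26}, except that $S$ need not be split.

\begin{theorem}\label{thm:main}
Let $E\subset\G$ be $\cH^s$-measurable with $\cH^s(E)<\infty$. Suppose that at $\cH^s$-almost every $p\in E$ the set $E$ is $(m,\alpha)$-approximated by a co-horizontal surface $S_p$, and that at least one of the following holds:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $S_p$ is split at $p$;
\item $m+\alpha>1$;
\item $\Theta_*^s(E,p)>0$.
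\end{enumerate}
Then $\Theta^s_*(E,p)>0$ for $\cH^s$-almost every $p\in E$, and $E$ is covered, up to an $\cH^s$-null set, by countably many co-horizontal surfaces of codimension $c$ and class $(m,\alpha)$. If \textup{(A)} holds almost everywhere, these surfaces can be chosen split.
\end{theorem}

In~\cite[Theorem~1.2]{IM26}, both (A) and (C) are assumed. The converse implication is elementary, and we obtain two characterizations.

\begin{corollary}\label{cor:char}
Let $E\subset\G$ be $\cH^s$-measurable with $\cH^s(E)<\infty$. In what follows, all surfaces have codimension $c$ and class $(m,\alpha)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Countably many split surfaces cover $\cH^s$-almost all of $E$ if and only if $E$ is $(m,\alpha)$-approximated by a split surface at $\cH^s$-almost all its points.
\item If $m+\alpha>1$, the same equivalence holds for arbitrary co-horizontal surfaces.
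\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives the covers. Conversely, suppose that surfaces $S_i$ cover almost all of $E$. By the density theorem~\eqref{eq:dens}, $E\setminus S_i$ has zero $s$-density at almost every $p\in E\cap S_i$. At such a point~\eqref{eq:tube} holds with $S=S_i$.
\end{proof}

In the notation of~\cite{IM26}, part~(i) says that the class $\mathfrak S_{m,\alpha}(N-c)$ consists exactly of the $(N-c,\G)$-rectifiable sets of class $(m,\alpha)$ and finite measure. Taking $(m,\alpha)=(1,0)$ and $S_p=p\bW_p$, we see that complemented vertical approximate tangent subgroups $\bW_p$ imply rectifiability in every Carnot group.

The alternatives in Theorem~\ref{thm:main} cannot simply be deleted.

\begin{theorem}\label{thm:ex1}
Let $\G=\bH^n$ and $n<c\le2n$. There are a vertical subgroup $\bW$ of codimension $c$ and a compact set $E$ with $0<\cH^s(E)<\infty$ such that $E$ is $(1,0)$-approximated by $p\bW$ at every $p\in E$, while $\cH^s(E\cap S)=0$ for every co-horizontal surface $S$ of codimension $c$ and class $(1,0)$.
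\end{theorem}

All vertical subgroups of codimension at most $n$ in $\bH^n$ are complemented~\cite[Proposition~2.17]{MSSC10}. Thus the first-order criterion holds in $\bH^n$ without a density assumption exactly when $c\le n$.

In Euclidean space, rectifiability of class $(m,1)$ implies class $(m+1,0)$; see~\cite{AS94}. The introduction of~\cite{IM26} leaves this improvement undecided in Carnot groups. It already fails for hypersurfaces in $\bH^1$.

\begin{theorem}\label{thm:ex2}
Let $m\ge2$ be even. There is a compact set $E\subset\bH^1$ with $0<\cH^3(E)<\infty$ that is covered, up to an $\cH^3$-null set, by countably many co-horizontal hypersurfaces of class $(m,1)$, and meets every co-horizontal hypersurface of class $(m+1,0)$ in an $\cH^3$-null set.
\end{theorem}

We do not treat the analogue of Theorem~\ref{thm:ex2} for odd $m$. Nor do we determine, in a general group, which non-complemented tangents admit examples as in Theorem~\ref{thm:ex1}.

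\subsection*{Organization of the paper}
Section~\ref{sec:prelim} states the known results that we use. Section~\ref{sec:jets} constructs the normal forms and compares them at nearby points, and Section~\ref{sec:packing} proves the packing estimates. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorems~\ref{thm:ex1} and~\ref{thm:ex2} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Carnot groups and Hausdorff measures}

Fix a basis $X_1,\dots,X_N$ adapted to the stratification of the Lie algebra of $\G$, and declare it orthonormal. We use exponential coordinates, and write $e$ for the identity and $\delta_r$ for the dilations. Lebesgue measure $|\cdot|=\cL^N$ is invariant under left and right translations.

Our statements are unaffected by a change of homogeneous distance, so we take $d$ to be the Carnot--Carath\'eodory distance. We set $\|x\|:=d(e,x)$ and denote open balls by $B_r(x)$. Then $|B_r(x)|=r^Q|B_1(e)|$, and $\|\exp v\|=|v|$ for $v\in\cg_1$. The notation $a\asymp b$ means $C^{-1}a\le b\le Ca$.

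A linear map $L:\cg_1\to\R^c$ is identified with the homomorphism $\G\to\R^c$ obtained by applying $L$ to the first-layer component. It satisfies $|L(x)|\le\|L\|\,\|x\|$. If $L$ is onto, its kernel $\bW\subset\G$ is a \emph{vertical subgroup} of codimension $c$. It is a linear subspace of homogeneous dimension $s$, so $\cH^s\res\bW$ is a multiple of Lebesgue measure on $\bW$. Moreover, $\bW$ has a complementary homogeneous subgroup if and only if $L$ is invertible on some $c$-dimensional \emph{abelian} subspace $\ch\subset\cg_1$; see~\cite[Proposition~2.8]{IM26}.

We define $\cH^s$ with the gauge $(\operatorname{diam})^s$. The lower and upper limits of $r^{-s}\cH^s(A\cap B_r(p))$ as $r\downarrow0$ are denoted by $\Theta_*^s(A,p)$ and $\Theta^{*s}(A,p)$. If $A$ is measurable and $\cH^s(A)<\infty$, then by~\cite[2.10.19]{Fed69}
\begin{equation}\label{eq:dens}
1\le\Theta^{*s}(A,\cdot)\le2^s\quad\cH^s\text{-a.e.\ on }A,\qquad
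\Theta^{*s}(A,\cdot)=0\quad\cH^s\text{-a.e.\ on }\G\setminus A.
\end{equation}
In particular, a measurable subset of $A$ has the same lower density as $A$ at almost all its points.

\subsection{Regular functions and Whitney extension}

For a multi-index $J$, let $\X^J:=X_1^{j_1}\cdots X_N^{j_N}$, and let $d(J)$ be its homogeneous degree. A function $f$ belongs to $\CG^{m,\alpha}(\Omega)$ if the derivatives $\X^Jf$ with $d(J)\le m$ exist and are continuous and, when $\alpha>0$, those with $d(J)=m$ are locally $\alpha$-H\"older. Such a function is locally Lipschitz. Its Pansu differential $d_Hf(p)$ is the linear map $\cg_1\ni v\mapsto vf(p)$.

The polynomials of homogeneous degree at most $m$ form a finite-dimensional space that is invariant under left translations and dilations. For each $p$, exactly one of them, denoted by $T_p^mf$, has the same derivatives $\X^J$, $d(J)\le m$, as $f$ at $p$. The Taylor inequality of~\cite[Theorem~1.42]{FS82}, in the form of~\cite[Theorem~2.13]{IM26}, gives
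\begin{equation}\label{eq:taylor}
\sup_{B_r(p)}|f-T_p^mf|=
\begin{cases}O(r^{m+\alpha})&\text{if }\alpha>0,\\ o(r^m)&\text{if }\alpha=0.\end{cases}
\end{equation}

The next result is due to Vodop'yanov and Pupyshev~\cite[Theorems~2 and~4]{VP06}; see also~\cite[Theorems~2.17 and~2.21]{CPS}. We apply it componentwise.

\begin{theorem}\label{thm:whitney}
Let $F\subset\G$ be closed, and let $(P_p)_{p\in F}$ be polynomials of homogeneous degree at most $m$ with $|\X^JP_p(p)|\le\Lambda$ for $d(J)\le m$. Suppose that, for $d(J)\le m$ and $p,q\in F$,
\[
|\X^J(P_p-P_q)(q)|\le\Lambda\,d(p,q)^{m+\alpha-d(J)}
\]
if $\alpha>0$, and that $|\X^J(P_p-P_q)(q)|=o(d(p,q)^{m-d(J)})$ uniformly as $d(p,q)\to0$ if $\alpha=0$. Then there is $f\in\CG^{m,\alpha}(\G)$ with $T_p^mf=P_p$ for every $p\in F$. If $\alpha>0$, the derivatives $\X^Jf$, $d(J)\le m$, can be taken bounded, and those with $d(J)=m$ globally $\alpha$-H\"older.
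\end{theorem}

\begin{remark}\label{rmk:uniform}
If $m=1$, $\alpha>0$, and $F\subset B_2(e)$ is finite, the bounds and H\"older constants of $f$ can be taken at most $C\Lambda$, with $C=C(\G,\alpha)$. Otherwise there would be such data $F_n$, with $\Lambda=1$, admitting no extension with constants at most $n$. Left-translate the sets $F_n$ to mutual distances at least $1$. The combined data satisfy the hypotheses of the theorem on a closed set, since $|P_p(q)|\le C(1+d(p,q))$ and first derivatives are bounded. Translates of one extension then extend the data on every $F_n$, a contradiction.
\end{remark}

\section{Normal forms and compatible jets}\label{sec:jets}

Let $\ch\subset\cg_1$ be a $c$-dimensional subspace, not necessarily abelian. We identify it with $\R^c$ through an orthonormal basis $V_1,\dots,V_c$. A \emph{projection} is a linear map $L:\cg_1\to\ch$ with $L|_\ch=\Id$.

Let $\cP_m$ be the space of $\ch$-valued polynomials of homogeneous degree at most $m$. We say that $P\in\cP_m$ is \emph{normalized at $p$} if $P(p)=0$ and $d_HP(p)$ is a projection. For $q\in\G$ and $r>0$ put
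\[
D_r(P,q):=\max\bigl\{|P(q\exp v)-v|:v\in\ch,\ |v|\le r\bigr\}.
\]
This quantity is small when $P$ approximates the parameter along the $\ch$-segments through $q$.

\subsection{Normal forms}

\begin{lemma}\label{lem:normal}
Let $S$ be a co-horizontal surface of class $(m,\alpha)$, defined near $p\in S$ by a map $f$ such that $d_Hf(p)|_\ch$ is invertible. There are $P\in\cP_m$, normalized at $p$, and $C<\infty$ such that, for all small $r$,
\[
D_r(P,q)\le C\,d(q,S)+\omega(r)r^m\qquad\text{for every }q\in B_r(p).
\]
Here $\omega(r)=Cr^\alpha$ if $\alpha>0$, and $\omega(r)\to0$ as $r\downarrow0$ if $\alpha=0$.
\end{lemma}

\begin{proof}
Composing $f$ with a linear map, we may assume that $d_Hf(p)$ is a projection. Let $T:=T_p^mf$ and $\Phi(x,v):=T(x\exp(-v))$ for $x\in\G$ and $v\in\ch$. The map $\Phi$ is smooth, $\Phi(p,0)=0$, and $\partial_v\Phi(p,0)=-\Id$. The implicit function theorem gives a smooth map $G$ near $p$ with $G(p)=0$ and $\Phi(x,G(x))=0$. Differentiation at $p$ yields $d_HG(p)=d_Hf(p)$.

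Near $(p,0)$ we have $\|\partial_v\Phi+\Id\|\le\frac12$, and hence $|v-G(x)|\le2|\Phi(x,v)|$. For $x=q\exp v$ this reads
\[
|G(q\exp v)-v|\le2|T(q)|.
\]
The polynomial $P:=T_p^mG$ is normalized at $p$, and $|P-G|\le Cr^{m+1}$ on $B_{2r}(p)$. Finally, $|T(q)|\le|f(q)|+|f(q)-T(q)|$. The first term is at most $Cd(q,S)$, because $f$ is Lipschitz near $p$ and vanishes on $S$. The second is controlled by~\eqref{eq:taylor}.
\end{proof}

For the rest of this section $E$ is a Borel set such that $\mu:=\cH^s\res E$ is finite and
\begin{equation}\label{eq:growth}
\mu(B_r(x))\le Mr^s\qquad\text{for all }x\in\G,\ r>0,
\end{equation}
for some $M\ge1$. We set
\[
b_\lambda(p,P,r):=r^{-s}\mu\bigl(\{q\in B_r(p):D_r(P,q)>\lambda r^{m+\alpha}\}\bigr).
\]

\begin{definition}
A compact set $K\subset E$ is an \emph{$(m,\alpha)$-piece along $\ch$} if there is a continuous map $K\ni p\mapsto P_p\in\cP_m$, with $P_p$ normalized at $p$, such that
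\[
\lim_{r\downarrow0}\sup_{p\in K}b_\lambda(p,P_p,r)=0
\]
for some $\lambda>0$ when $\alpha>0$, and for every $\lambda>0$ when $\alpha=0$. Such values of $\lambda$ are called \emph{admissible}.
\end{definition}

On a piece we write $L_p:=d_HP_p(p)$, and we enlarge $M$ so that $\|L_p\|\le M$ for all $p\in K$.

\begin{lemma}\label{lem:pieces}
If $E$ is $(m,\alpha)$-approximated by a co-horizontal surface $S_p$ at $\mu$-almost every $p$, then countably many $(m,\alpha)$-pieces, along varying subspaces $\ch$, cover $\mu$-almost all of $E$. If $S_p$ is split at $p$ for almost every $p$, these subspaces can be chosen abelian.
\end{lemma}

\begin{proof}
The selection argument is that of~\cite[Appendix~A]{IM26}. Choose a countable dense family of $c$-dimensional subspaces of $\cg_1$; in the split case, choose a countable dense family among the abelian ones. For each $\ch$ in the family, let $\mathcal R_\ch\subset E\times\cP_m$ consist of the pairs $(p,P)$ such that $P$ is normalized at $p$ and $b_\lambda(p,P,r)\to0$ as $r\downarrow0$, for some $\lambda\in\N$ if $\alpha>0$, and for all $\lambda$ with $1/\lambda\in\N$ if $\alpha=0$.

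By Fatou's lemma, $\sup_{0<r<1/n}b_\lambda(p,P,r)$ is lower semicontinuous in $(p,P)$, so $\mathcal R_\ch$ is Borel. Invertibility of $d_Hf(p)|_\ch$ is an open condition on $\ch$. Hence Lemma~\ref{lem:normal} and~\eqref{eq:tube} show that the projections of the sets $\mathcal R_\ch$ to $E$ cover almost all of $E$.

These projections are analytic. On each of them, the Jankov--von Neumann theorem~\cite[Theorem~18.1]{Kec95} provides a $\mu$-measurable map $p\mapsto P_p$ with $(p,P_p)\in\mathcal R_\ch$. If $\alpha>0$, subdivide according to the value of $\lambda\in\N$. Now apply Egorov's theorem to the countably many sequences $n\mapsto\sup_{r<1/n}b_\lambda(p,P_p,r)$ involved, and Lusin's theorem to $p\mapsto P_p$. Inner regularity gives the compact sets.
\end{proof}

\begin{remark}\label{rmk:first}
An $(m,\alpha)$-piece is also a $(1,\beta)$-piece, with
\[
\beta:=\min\{1,m+\alpha-1\}
\]
and with the polynomials $x\mapsto L_p(p^{-1}x)$. For $m=1$ these are the polynomials $P_p$ themselves. For $m\ge2$ we have $\beta=1$ and, uniformly for $p\in K$, $r\le1$, and $q\in B_r(p)$,
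\[
D_r(L_p(p^{-1}\,\cdot),q)=|L_p(p^{-1}q)|\le|P_p(q)|+Cr^2\le D_r(P_p,q)+Cr^2.
\]
In particular, on every piece and for every $\tau>0$,
\begin{equation}\label{eq:flat}
\lim_{r\downarrow0}\sup_{p\in K}r^{-s}\mu\bigl(\{q\in B_r(p):|L_p(p^{-1}q)|>\tau r\}\bigr)=0.
\end{equation}
\end{remark}

\subsection{Comparison of normal forms}

The following inequality takes the place of~\cite[Lemma~4.7]{IM26}. It does not require the measure to be carried by a surface.

\begin{lemma}\label{lem:norming}
Given $m$, $\ch$, $M$, and $\theta>0$, there are $\tau,C>0$ with the following property. Let $\nu$ be a Borel measure satisfying~\eqref{eq:growth}, let $L$ be a projection with $\|L\|\le M$, and let
\[
Z\subset\{z\in B_r(x):|L(x^{-1}z)|\le\tau r\}
\]
be a Borel set with $\nu(Z)\ge\theta r^s$. Then every $P\in\cP_m$ satisfies
\[
\sum_{d(J)\le m}r^{d(J)}|\X^JP(x)|\le C\sup\bigl\{|P(z\exp v)|:z\in Z,\ v\in\ch,\ |v|\le r\bigr\}.
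\]
\end{lemma}

\begin{proof}
By translation and dilation we may take $x=e$ and $r=1$; the left side is then a norm on $\cP_m$. If the statement fails, there are data $\nu_j,L_j,Z_j,P_j$ with $\tau=1/j$ such that $P_j$ has norm one and the suprema on the right tend to zero. Along a subsequence, $P_j\to P\ne0$, $L_j\to L$, and $\nu_j\res Z_j$ converges weakly to a measure $\nu$. This measure has mass at least $\theta$ and satisfies~\eqref{eq:growth}.

Every $z\in\spt\nu$ is a limit of points of the sets $Z_j$. Thus $\spt\nu\subset\bW:=\ker L$, and $P(z\exp v)=0$ for $z\in\spt\nu$ and $|v|\le1$. By~\eqref{eq:growth} we have $\cH^s(\spt\nu)\ge\theta/M$, so $\spt\nu$ has positive Lebesgue measure in $\bW$. For each $v\in\ch$ with $|v|\le1$, the polynomial $w\mapsto P(w\exp v)$ therefore vanishes on all of $\bW$.

Every $y\in\G$ can be written as $w\exp(L(y))$ with $w\in\bW$. Hence $P$ vanishes on the open set $\{|L|<1\}$, contradicting $P\ne0$.
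\end{proof}

\begin{proposition}\label{prop:compare}
Let $K$ be an $(m,\alpha)$-piece and $\theta>0$. There is $C_\theta<\infty$, and for every admissible $\lambda$ there is $r_{\theta,\lambda}>0$, such that the following holds. If $p,q\in K$, $0<r<r_{\theta,\lambda}$, $d(p,q)\le r$, and $\mu(B_r(q))\ge\theta r^s$, then
\begin{equation}\label{eq:compare}
\sum_{d(J)\le m}r^{d(J)}|\X^J(P_p-P_q)(q)|\le C_\theta\lambda r^{m+\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau$ and $C$ be given by Lemma~\ref{lem:norming} for $\theta/2$. Let $Z$ be the set of $z\in B_r(q)$ with
\[
|L_q(q^{-1}z)|\le\tau r,\qquad D_r(P_q,z)\le\lambda r^{m+\alpha},\qquad D_{2r}(P_p,z)\le\lambda(2r)^{m+\alpha}.
\]
Since $B_r(q)\subset B_{2r}(p)$, the definition of a piece and~\eqref{eq:flat} give $\mu(B_r(q)\setminus Z)\le\frac\theta2r^s$ for all $r$ below a threshold $r_{\theta,\lambda}$ independent of $p$ and $q$. Thus $\mu(Z)\ge\frac\theta2r^s$. For $z\in Z$ and $|v|\le r$ we have
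\[
|(P_p-P_q)(z\exp v)|\le(2^{m+\alpha}+1)\lambda r^{m+\alpha}.
\]
Lemma~\ref{lem:norming} gives~\eqref{eq:compare} with $C_\theta=(2^{m+\alpha}+1)C$.
\end{proof}

Two features of this estimate will be needed: the lower mass bound is required at the single scale $r$ only, and $C_\theta$ does not depend on $\lambda$.

\section{Packing estimates}\label{sec:packing}

In this section constants depend only on $\G$, $\ch$, $M\ge1$, and $\beta$.

\subsection{The volume of slabs}

\begin{lemma}\label{lem:slab}
Let $0<\beta\le1$. There are $\eps_1,C_1>0$ with the following property. Let $f\in[\CG^1(\G)]^c$ satisfy $\|d_Hf\|\le2M$, and suppose that the matrix $A:=(V_jf_i)_{i,j}$ satisfies
\[
\|A(x)-\Id\|\le\eps_1,\qquad\|A(x)-A(y)\|\le\eps_1d(x,y)^\beta\qquad\text{for all }x,y\in\G.
\]
If $f(x_0)=0$, $0<\rho\le3$, and $0<t\le\rho/C_1$, then
\begin{equation}\label{eq:slab}
C_1^{-1}t^c\rho^s\le\bigl|B_\rho(x_0)\cap\{|f|<t\}\bigr|\le C_1t^c\rho^s.
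\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth nonincreasing function $\eta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. For $0<t\le\rho\le3$ set
\[
\psi:=2^{-d(x_0,\cdot)/\rho},\qquad I(t)=I_\rho(t):=\int_\G\psi\,\eta(|f|/t)\,dx.
\]
The function $I$ is positive and continuously differentiable, and
\begin{equation}\label{eq:Iprime}
tI'(t)=-\int_\G\psi\,\eta'(|f|/t)\frac{|f|}t\,dx\ge0.
\end{equation}

\proofstep{1 (An approximate inverse)} Assume $\eps_1\le\frac12$, so that $\|A^{-1}\|\le2$ and $A^{-1}$ has $\beta$-H\"older constant at most $4\eps_1$. Take $0\le\varphi\in C_c^\infty(B_1(e))$ with integral one, put $\varphi_t:=t^{-Q}\varphi\circ\delta_{1/t}$, and define
\[
H(x):=\int_\G A(y)^{-1}\varphi_t(y^{-1}x)\,dy.
\]
The kernel vanishes unless $d(x,y)<t$, and its integral in $y$ equals one for every $x$. Hence
\[
V_jH(x)=\int_\G\bigl(A(y)^{-1}-A(x)^{-1}\bigr)(V_j\varphi_t)(y^{-1}x)\,dy,
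\]
and we obtain
\begin{equation}\label{eq:H}
\|H\|\le2,\qquad\|AH-\Id\|\le C\eps_1t^\beta,\qquad\|V_jH\|\le C\eps_1t^{\beta-1}.
\end{equation}

\proofstep{2 (Monotonicity)} The function $\psi\,\eta(|f|/t)(Hf)_j$ is Lipschitz, and it decays exponentially together with its derivative along $V_j$. The flow of $V_j$ consists of right translations and preserves Haar measure, so that derivative has integral zero. Summing over $j$, with $\eta$ and $\eta'$ evaluated at $|f|/t$, we find
\[
0=\int\psi\eta\tr(AH)+\int\psi\eta'\,\frac{\langle f,AHf\rangle}{t|f|}
+\sum_{j=1}^c\int\eta\,\bigl(\psi\,(V_jH)f+(V_j\psi)Hf\bigr)_j.
\]
We have $|V_j\psi|\le\psi/\rho$ almost everywhere, and $|f|\le t$ wherever $\eta\ne0$. By~\eqref{eq:Iprime} and~\eqref{eq:H},
\[
|cI-tI'|\le C\eps_1t^\beta(I+tI')+C\frac t\rho I.
\]
Fix $\eps_1$ so small that $3C\eps_1\le\frac12$. The inequality first gives $tI'\le CI$, and then
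\[
\Bigl|\frac d{dt}\log\bigl(t^{-c}I(t)\bigr)\Bigr|\le C\bigl(t^{\beta-1}+\rho^{-1}\bigr).
\]
The integral of the right side over $(0,\rho)$ is bounded by a constant. Therefore $t^{-c}I(t)\asymp\rho^{-c}I(\rho)$. Now $I(\rho)\le\int\psi=C\rho^Q$, and $I(\rho)\ge C^{-1}\rho^Q$ because $|f|\le\rho/2$ on $B_{\rho/(4M)}(x_0)$. We conclude that
\begin{equation}\label{eq:I}
I_\rho(t)\asymp t^c\rho^s\qquad\text{for }0<t\le\rho\le3.
\end{equation}

\proofstep{3 (Removing the weight)} The volume in~\eqref{eq:slab} is at most $2I_\rho(2t)$, which gives the upper bound. For the lower bound, let $\Lambda\ge2$ and $\sigma:=\rho/\Lambda$. Outside $B_\rho(x_0)$ we have $2^{-d(x_0,\cdot)/\sigma}\le2^{-\Lambda/2}\,2^{-d(x_0,\cdot)/(2\sigma)}$. Thus, for $t\le\sigma$,
\[
I_\sigma(t)\le\bigl|B_\rho(x_0)\cap\{|f|<t\}\bigr|+2^{-\Lambda/2}I_{2\sigma}(t).
\]
By~\eqref{eq:I}, the last term is at most $\frac12I_\sigma(t)$ if $\Lambda$ is a sufficiently large constant. Applying~\eqref{eq:I} once more finishes the proof.
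\end{proof}

\begin{remark}
The lemma implies that $\cH^s\res S$ is locally Ahlfors $s$-regular for every co-horizontal surface $S$ of class $(1,\beta)$ with $\beta>0$, split or not. Indeed, let $f$ define $S$ near $p$, with $L:=d_Hf(p)$ a projection, and put $f_r:=r^{-1}f(p\,\delta_r\,\cdot)$. If $\chi$ is a smooth cutoff equal to one on $B_3(e)$, then $L+\chi(f_r-L)$ satisfies the hypotheses for small $r$. Any weak limit in $B_3(e)$ of $t^{-c}\cL^N\res\{|f_r|<t\}$, as $t\downarrow0$, is carried by $\{f_r=0\}$ and is Ahlfors $s$-regular near $e$. It is therefore comparable to $\cH^s$ there. For level curves in Heisenberg groups, the measure of such sets was studied by other methods in~\cite{Koz15,MST18}.
\end{remark}

\subsection{Disjoint balls with flat centers}

\begin{proposition}\label{prop:packing}
Let $\beta\in[0,1]$, and assume that $\ch$ is abelian if $\beta=0$. There are $\eps_0>0$ and $C_0\ge1$ with the following property. Let $B_{\rho_i}(x_i)$ be pairwise disjoint balls with $x_i\in B_1(e)$ and $0<\rho_i\le1$. Let $L_i$ be projections with $\|L_i\|\le M$ such that, for all $i\ne j$,
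\begin{equation}\label{eq:centers}
|L_i(x_i^{-1}x_j)|\le\eps_0\,d(x_i,x_j)^{1+\beta},\qquad\|L_i-L_j\|\le\eps_0\,d(x_i,x_j)^\beta.
\end{equation}
Then $\sum_i\rho_i^s\le C_0$.
\end{proposition}

\begin{proof}
We may assume that the family is finite.

\proofstep{1 (The case $\beta=0$)} Take $\eps_0:=\frac14$, $\kappa:=1/(4M+4)$, and $U_i:=B_{\kappa\rho_i}(x_i)$. We claim that $U_i\exp v$ and $U_j\exp v'$ are disjoint whenever $i\ne j$ and $v,v'\in\ch$. Put $d_{ij}:=d(x_i,x_j)\ge\max\{\rho_i,\rho_j\}$. If the two sets meet, then, since $\ch$ is abelian,
\[
x_i^{-1}x_j=g\exp(v-v')\,g'\qquad\text{with }\|g\|,\|g'\|<\kappa d_{ij}.
\]
This gives $|v-v'|\ge(1-2\kappa)d_{ij}$, and so
\[
|L_i(x_i^{-1}x_j)|\ge|v-v'|-2M\kappa d_{ij}\ge\tfrac12d_{ij},
\]
contrary to~\eqref{eq:centers}. The claim follows.

For fixed $i$, the map $L_i(x_i^{-1}\,\cdot)$ sends $U_i\exp v$ into the ball of radius $\rho_i/4$ about $v$. Let $v$ range over a maximal $\rho_i$-separated subset of the unit ball of $\ch$. We obtain at least $\rho_i^{-c}$ disjoint right translates of $U_i$, all contained in $B_3(e)$. Comparing volumes gives $\sum_i\rho_i^{-c}(\kappa\rho_i)^Q\le3^Q$, as required.

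\proofstep{2 (The case $\beta>0$)} After a left translation, $x_1=e$ and $x_i\in B_2(e)$ for all $i$. Consider the polynomials $R_i(y):=L_i(x_i^{-1}y)-L_1(y)$. They satisfy
\[
R_i(x_i)=-L_1(x_i),\qquad d_HR_i=L_i-L_1,\qquad(R_i-R_j)(x_j)=L_i(x_i^{-1}x_j).
\]
By~\eqref{eq:centers}, Theorem~\ref{thm:whitney} applies to them with class $(1,\beta)$ and $\Lambda=4\eps_0$. By Remark~\ref{rmk:uniform}, there is a map $g$ with $g(x_i)=-L_1(x_i)$ such that the supremum and the $\beta$-H\"older constant of $d_Hg$ are at most $C\eps_0$.

If $\eps_0$ is small, $f:=L_1+g$ satisfies the hypotheses of Lemma~\ref{lem:slab}, and it vanishes at every $x_i$. The balls $B_{\rho_i}(x_i)$ are disjoint subsets of $B_3(x_1)$. For small $t$ we therefore have
\[
C_1^{-1}t^c\sum_i\rho_i^s\le\bigl|B_3(x_1)\cap\{|f|<t\}\bigr|\le C_1t^c3^s.\qedhere
\]
\end{proof}

\section{Higher-order rectifiability}\label{sec:proof}

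\subsection{Positive lower density}

\begin{proposition}\label{prop:density}
Let $E$ and $\mu$ be as in Section~\ref{sec:jets}, and let $K$ be an $(m,\alpha)$-piece along $\ch$. If $m+\alpha>1$ or $\ch$ is abelian, then $\Theta^s_*(E,p)>0$ for $\mu$-almost every $p\in K$.
\end{proposition}

\begin{proof}
\proofstep{1 (Choice of constants)} By Remark~\ref{rmk:first} we may regard $K$ as a $(1,\beta)$-piece with polynomials $L_p(p^{-1}\,\cdot)$, where $\beta>0$ or $\ch$ is abelian. Let $\eps_0$ and $C_0$ be given by Proposition~\ref{prop:packing}, and set
\[
\theta:=\frac1{2\cdot5^sC_0},\qquad F:=\{p\in K:\Theta_*^s(E,p)<\theta\}.
\]
The set $F$ is Borel, and we shall show that it is null. Let $C_\theta$ be given by Proposition~\ref{prop:compare} for this $(1,\beta)$-piece. Choose an admissible $\lambda$ and then $R_0>0$ so that
\begin{equation}\label{eq:R0}
36\,C_\theta\lambda R_0^\beta\le\eps_0,\qquad2R_0<r_{\theta,\lambda}.
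\end{equation}
If $\beta>0$, this is achieved by taking $R_0$ small. If $\beta=0$, it is possible because every $\lambda>0$ is admissible. We claim that
\begin{equation}\label{eq:claim}
\mu(F\cap B_R(a))\le\tfrac12R^s\qquad\text{for all }a\in F,\ 0<R<R_0.
\end{equation}

\proofstep{2 (Stopping radii)} For $x\in F\cap B_R(a)$ define
\[
h(x):=\sup\{r\in(0,2R]:\mu(B_r(x))\le\theta r^s\}.
\]
The definition of $F$ gives $h(x)>0$. Since $r\mapsto\mu(B_r(x))$ is left-continuous,
\begin{equation}\label{eq:stop}
\mu(B_{h(x)}(x))\le\theta h(x)^s,\qquad\mu(B_r(x))>\theta r^s\quad\text{for }h(x)<r\le2R.
\end{equation}
If $h(x)=2R$ for some $x$, then $B_R(a)\subset B_{h(x)}(x)$ and~\eqref{eq:claim} follows. Assume now that $h<2R$ everywhere. The $5r$-covering lemma gives points $x_i\in F\cap B_R(a)$ such that the balls $B_{\rho_i}(x_i)$, with $\rho_i:=h(x_i)/5$, are disjoint, while the balls $B_{h(x_i)}(x_i)$ cover $F\cap B_R(a)$.

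\proofstep{3 (Packing)} For $i\ne j$ let $d_{ij}:=d(x_i,x_j)$, so that $\rho_j\le d_{ij}<2R$. The radius $r:=\min\{6d_{ij},2R\}$ satisfies $d_{ij}\le r$ and $h(x_j)<r\le2R$. By~\eqref{eq:stop}, Proposition~\ref{prop:compare} applies with $p=x_i$ and $q=x_j$. Together with~\eqref{eq:R0}, it gives
\begin{align*}
|L_{x_i}(x_i^{-1}x_j)|&\le C_\theta\lambda(6d_{ij})^{1+\beta}\le\eps_0d_{ij}(d_{ij}/R)^\beta,\\
\|L_{x_i}-L_{x_j}\|&\le C_\theta\lambda(6d_{ij})^\beta\le\eps_0(d_{ij}/R)^\beta.
\end{align*}
Thus the images of the balls $B_{\rho_i}(x_i)$ under $x\mapsto\delta_{1/R}(a^{-1}x)$ satisfy the hypotheses of Proposition~\ref{prop:packing}. It follows that $\sum_i\rho_i^s\le C_0R^s$, and hence
\[
\mu(F\cap B_R(a))\le\theta\sum_i(5\rho_i)^s\le\theta\,5^sC_0R^s=\tfrac12R^s.
\]
This proves~\eqref{eq:claim}. Therefore $\Theta^{*s}(F,a)\le\frac12$ at every $a\in F$, and~\eqref{eq:dens} gives $\cH^s(F)=0$.
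\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\proofstep{1 (Reductions)} We may assume that $E$ is Borel. The hypotheses pass to Borel subsets of $E$: this is clear for~\eqref{eq:tube}, and for (C) it follows from~\eqref{eq:dens}. Also by~\eqref{eq:dens}, almost all of $E$ is covered by the relatively closed sets
\[
E_j:=\{x\in E:\cH^s(E\cap B_r(x))\le jr^s\text{ for all }r>0\},\qquad j\in\N.
\]
The measure $\cH^s\res E_j$ satisfies~\eqref{eq:growth} with $M=2^sj$. It suffices to prove the theorem for each $E_j$, so we assume from now on that $\mu=\cH^s\res E$ satisfies~\eqref{eq:growth}.

\proofstep{2 (Lower density)} Let $E_0:=\{p\in E:\Theta_*^s(E,p)=0\}$, a Borel set. Either $m+\alpha>1$, or (A) holds almost everywhere on $E_0$. Apply Lemma~\ref{lem:pieces} and Proposition~\ref{prop:density} with $E_0$ in place of $E$. They show that $\Theta_*^s(E_0,p)>0$ for almost every $p\in E_0$. Since $E_0\subset E$, this forces $\mu(E_0)=0$.

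\proofstep{3 (Whitney extension)} By Lemma~\ref{lem:pieces} it remains to cover almost all of a single $(m,\alpha)$-piece $K$ along a subspace $\ch$. If (A) holds almost everywhere, we may take $\ch$ abelian. By Step~2, the compact sets
\[
K_n:=\{q\in K:\mu(B_r(q))\ge r^s/n\text{ for all }0<r<1/n\},\qquad n\in\N,
\]
cover almost all of $K$. Fix $n$, and apply Proposition~\ref{prop:compare} with $\theta=1/n$ and $r=d(p,q)$. For distinct $p,q\in K_n$ with $d(p,q)<\min\{r_{\theta,\lambda},1/n\}$, we obtain
\[
|\X^J(P_p-P_q)(q)|\le C_\theta\lambda\,d(p,q)^{m+\alpha-d(J)},\qquad d(J)\le m.
\]
The polynomials $P_p$ form a bounded family. If $\alpha>0$, the estimate therefore extends to all pairs in $K_n$, with a larger constant. If $\alpha=0$, then $\lambda$ is arbitrary and $C_\theta$ is independent of it, so we get the uniform little-$o$ condition.

Theorem~\ref{thm:whitney} now provides $f\in[\CG^{m,\alpha}(\G)]^c$ with $T_p^mf=P_p$ for $p\in K_n$. In particular, $f=0$ and $d_Hf|_\ch=\Id$ on $K_n$. Let $\Omega$ be the open set on which $d_Hf|_\ch$ is invertible. Then $\Omega\cap f^{-1}(0)$ is a co-horizontal surface of codimension $c$ and class $(m,\alpha)$ that contains $K_n$. It is split if $\ch$ is abelian.
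\end{proof}

\section{Sharpness}\label{sec:sharp}

Both examples use the frequencies $\xi_j:=\Lambda^{j^2}$, $j\ge0$, where $\Lambda$ is a large absolute constant.

\subsection{Approximate tangents without rectifiability}

We construct a curve in $\bH^1$ by superposing helices. Lacunary series and helices were used to build irregular vertical curves in~\cite{Koz15} and~\cite{AY26}. Here they are tuned so that the density ratio oscillates, and the curve is far from flat only at scales where this ratio is small. Definition~\ref{def:tube} does not detect those scales.

\begin{proof}[Proof of Theorem~\ref{thm:ex1}]
Write $\bH^1=\C\times\R$, with product
\[
(z,t)(z',t')=\bigl(z+z',\,t+t'+\tfrac12\omega(z,z')\bigr),\qquad\omega(z,z'):=\operatorname{Im}(\bar zz').
\]

\proofstep{1 (The curve)} Let $1/w_0,1/w_1,\dots$ be the sequence obtained by concatenating the blocks
\[
\frac hh,\ \frac{h-1}h,\ \dots,\ \frac1h,\ \frac2h,\ \dots,\ \frac{h-1}h,\qquad h=2,3,\dots,
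\]
the first block being $1,\frac12$. Put $a_j:=w_j-w_{j-1}$ for $j\ge1$. Then $w_0=1$, and
\begin{equation}\label{eq:w}
1\le w_j\le j+1,\qquad\tfrac12\le\frac{w_j}{w_{j-1}}\le2,\qquad|a_j|\le w_{j-1}\le j,\qquad\frac{|a_j|}{w_j^2}\to0.
\end{equation}
The limit holds because $1/w_j-1/w_{j-1}\to0$. Moreover, each of the equalities $w_j=1$ and $w_j=2w_{j-1}$ occurs for infinitely many $j$. Define
\[
\rho_j:=(2|a_j|/\xi_j)^{1/2},\qquad z_j(\tau):=\rho_j\,\mathrm e^{-\mathrm i\sgn(a_j)\xi_j\tau},
\]
and set $\gamma_0(\tau):=(0,\tau)$ and $\gamma_j:=\gamma_{j-1}\cdot(z_j,0)$. Since $\sum_j\rho_j<\infty$, the curves $\gamma_j$ converge uniformly to a continuous curve $\gamma$.

\proofstep{2 (Increments)} Write $\gamma_j(\tau)^{-1}\gamma_j(\tau+u)=(Z_j,T_j)$ and $\gamma(\tau)^{-1}\gamma(\tau+u)=(Z,T)$. Put $\zeta_j:=z_j(\tau+u)-z_j(\tau)$. Then $(Z_0,T_0)=(0,u)$, and the group law gives
\[
Z_j=Z_{j-1}+\zeta_j,\qquad
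T_j=T_{j-1}+a_j\frac{\sin(\xi_ju)}{\xi_j}+\tfrac12\omega\bigl(Z_{j-1},z_j(\tau)+z_j(\tau+u)\bigr).
\]
The last term vanishes for $j=1$. For $j\ge2$ its absolute value is at most
\[
|u|\,\rho_j\sum_{i<j}\rho_i\xi_i\le2j^2\Lambda^{1/2-j}|u|.
\]
With $\sinc x:=(\sin x)/x$, it follows that for large $\Lambda$ and $u\ne0$,
\begin{equation}\label{eq:T}
\Bigl|\frac Tu-1-\sum_{i\ge1}a_i\sinc(\xi_iu)\Bigr|\le\frac1{10}.
\end{equation}
We also have
\begin{equation}\label{eq:zeta}
|\zeta_i|\le(2|a_i||u|)^{1/2}\min\bigl\{(\xi_i|u|)^{1/2},\,2(\xi_i|u|)^{-1/2}\bigr\}.
\end{equation}

Let $u_j:=(\xi_j\xi_{j+1})^{-1/2}$ and $J_j:=(u_j,u_{j-1}]$, and suppose that $|u|\in J_j$. Then $\xi_i|u|\le\Lambda^{1/2-j}$ for $i<j$, and $\xi_i|u|\ge\Lambda^{i-1/2}$ for $i>j$. Since $|a_i|\le i$, the bounds~\eqref{eq:T} and~\eqref{eq:zeta} give, for large $\Lambda$ and all $j\ge1$,
\begin{equation}\label{eq:inc}
\Bigl|\frac Tu-w_{j-1}-a_j\sinc(\xi_ju)\Bigr|\le\frac15,\qquad
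|Z-\zeta_j|\le\frac{|u|^{1/2}}j,\qquad|\zeta_j|\le2|a_ju|^{1/2}.
\end{equation}
Now $-\frac12\le\sinc\le1$ and $-\frac12w_{j-1}\le a_j\le w_{j-1}$, so $w_{j-1}+a_j\sinc(\xi_ju)$ lies in $[\frac12w_{j-1},2w_{j-1}]$. Thus $|T|\asymp w_j|u|$ and $|Z|^2\le Cw_j|u|$. We conclude that
\begin{equation}\label{eq:dist}
d(\gamma(\tau),\gamma(\tau+u))^2\asymp w_j|u|\qquad\text{for }|u|\in J_j.
\end{equation}

\proofstep{3 (The set and its measure)} Let $k:=2n-c$, so that $0\le k\le n-1$ and $s=k+2$. The group $\bH^n$ contains $\bH^1\times\R^k$ as a homogeneous subgroup, with $\R^k$ horizontal. Define
\[
\Gamma(\tau,y):=(\gamma(\tau),y),\qquad E:=\Gamma\bigl([0,u_0]\times[0,1]^k\bigr),\qquad\bW:=\{(0,t,y):t\in\R,\ y\in\R^k\}.
\]
Then $\bW$ is a vertical subgroup of $\bH^n$ of codimension $c$. We claim that
\begin{equation}\label{eq:meas}
\cH^s(\Gamma(A))\asymp\cL^{1+k}(A)\qquad\text{for Borel sets }A\subset[0,u_0]\times[0,1]^k.
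\end{equation}
By~\eqref{eq:dist} and $w_j\ge1$, the map $\Gamma$ is injective, and the preimage of a set of diameter $r$ has measure at most $Cr^s$. This gives the lower bound.

For the upper bound, take $j$ with $w_j=1$. For $i\ge j$ we have $w_iu_{i-1}\le2^{i-j}u_{i-1}\le u_{j-1}$. By~\eqref{eq:dist}, a box with side $u_{j-1}$ in $\tau$ and sides $u_{j-1}^{1/2}$ in $y$ has an image of diameter at most $Cu_{j-1}^{1/2}$. Since $j$ can be arbitrarily large, the upper bound follows for boxes, and hence for Borel sets. In particular, $0<\cH^s(E)<\infty$.

\proofstep{4 (Approximate tangents)} Fix $p=\Gamma(\tau,y)\in E$ and $\lambda>0$. Let $q=\Gamma(\tau+u,y')\in E\cap B_r(p)$ satisfy $d(q,p\bW)>\lambda r$. Since $d(q,p\bW)\le|Z|$, we have $u\ne0$, say $|u|\in J_j$. By~\eqref{eq:dist} and~\eqref{eq:inc},
\[
|u|\le\frac{Cr^2}{w_j},\qquad\lambda^2r^2<|Z|^2\le C(|a_j|+j^{-2})|u|.
\]
The two inequalities give $\lambda^2\le C(|a_j|+j^{-2})/w_j$, and consequently
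\[
|u|\le\frac{Cr^2}{w_j}\le\frac{Cr^2}{\lambda^2}\cdot\frac{|a_j|+j^{-2}}{w_j^2}.
\]
Because $|u|\le Cr^2$, the index $j$ tends to infinity as $r\downarrow0$, uniformly in $q$. Thus $|u|=o(r^2)$ uniformly, by~\eqref{eq:w}. Also $|y'-y|\le r$. By~\eqref{eq:meas}, the set of such points $q$ has measure $o(r^s)$. Hence $E$ is $(1,0)$-approximated by $p\bW$ at $p$.

\proofstep{5 (Unrectifiability)} Suppose that $\cH^s(E\cap S)>0$ for a co-horizontal surface $S$ of codimension $c$ and class $(1,0)$. Then some local defining map $f$ of $S$ vanishes on $\Gamma(A)$, where $A$ is a Borel set with $\cL^{1+k}(A)>0$. By Fubini's theorem and the Lebesgue density theorem, there is $(\tau,y)\in A$ such that $\tau$ and $y$ are density points of the corresponding slices of $A$. Set $p:=\Gamma(\tau,y)$ and $L:=d_Hf(p)$. By~\eqref{eq:taylor},
\begin{equation}\label{eq:L}
L(p^{-1}q)=o(d(p,q))\qquad\text{as }q\to p\text{ in }\Gamma(A).
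\end{equation}
Varying $y$ shows that $L$ vanishes on $\R^k$.

Next let $j\to\infty$ along indices with $w_j=2w_{j-1}$, so that $a_j=w_j/2$. For large $j$ there is $u\in[\pi/(2\xi_j),\pi/\xi_j]\subset J_j$ with $(\tau+u,y)\in A$. For this $u$,
\[
|\zeta_j|\ge\sqrt2\rho_j\ge(2w_ju/\pi)^{1/2}.
\]
By~\eqref{eq:inc} and~\eqref{eq:dist}, we get $|Z|\asymp d(p,\Gamma(\tau+u,y))$. Then~\eqref{eq:L} gives $|L(Z)|=o(|Z|)$, so $L$ is not injective on $\C$. The kernel of $L$ in the first layer therefore has dimension at least $k+1=2n-c+1$. This contradicts the surjectivity of $L$.
\end{proof}

\subsection{The endpoint \texorpdfstring{$\alpha=1$}{alpha=1}}

The second example is a surface ruled by horizontal lines, whose profile in the vertical variable is a Weierstrass-type function.

\begin{proof}[Proof of Theorem~\ref{thm:ex2}]
Write $m=2k$. We use coordinates on $\bH^1$ in which
\[
(x,y,\tau)(x',y',\tau')=(x+x',\,y+y',\,\tau+\tau'-yx').
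\]
The horizontal fields are $X=\partial_x-y\partial_\tau$ and $Y=\partial_y$. Set
\[
g(\tau):=\sum_{j\ge1}\xi_j^{-k-1/2}\cos(\xi_j\tau),\qquad E:=\{(g(\tau),y,\tau):y,\tau\in[0,1]\}.
\]
For large $\Lambda$ we have $|g'|\le\frac12$. Also $g\in C^{k,1/2}(\R)$, because $\sum_j\xi_j^{-1/2}\min\{2,\xi_j|u|\}\le C|u|^{1/2}$.

If $p,q\in E$ have parameters $(y_0,\tau_0)$ and $(y,\tau)$, then
\[
p^{-1}q=\bigl(g(\tau)-g(\tau_0),\ y-y_0,\ \tau-\tau_0+y_0(g(\tau)-g(\tau_0))\bigr).
\]
Hence $d(p,q)\asymp|y-y_0|+|\tau-\tau_0|^{1/2}$, and $\cH^3\res E$ is comparable to the image of Lebesgue measure on $[0,1]^2$.

\proofstep{1 (Class $(m,1)$)} Let $g_0$ be the Taylor polynomial of degree $k$ of $g$ at $\tau_0$, and put $F(x,y,\tau):=x-g_0(\tau)$. Near $p$ we have $XF=1+yg_0'(\tau)\ge\frac14$, so $F$ defines a smooth co-horizontal hypersurface $S_p$ through $p$. For small $r$ and $q\in E\cap B_r(p)$, following the flow of $X$ gives
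\[
d(q,S_p)\le4|F(q)|\le C|\tau-\tau_0|^{k+1/2}\le Cr^{m+1}.
\]
Thus $E$ is $(m,1)$-approximated at each of its points, and Theorem~\ref{thm:main} provides the cover.

\proofstep{2 (Failure of class $(m+1,0)$)} Suppose that a noncritical function $f$ of class $(m+1,0)$ vanishes on a part of $E$ whose parameter set $A$ is Borel and has positive measure. Choose $(y_0,\tau_0)\in A$ such that both coordinates are density points of the corresponding slices. Let $p$ be the associated point of $E$, and put $P:=T_p^{m+1}f$ and $A_0:=\{\tau:(y_0,\tau)\in A\}$.

Varying $y$ shows that $YP(p)=0$, so $XP(p)\ne0$. By~\eqref{eq:taylor},
\begin{equation}\label{eq:Pg}
P(g(\tau),y_0,\tau)=o(|\tau-\tau_0|^{k+1/2})\qquad\text{as }\tau\to\tau_0\text{ in }A_0.
\end{equation}
Since $k\ge1$, this gives $\partial_\tau P(p)=-g'(\tau_0)\partial_xP(p)$. Hence $XP(p)=(1+y_0g'(\tau_0))\partial_xP(p)$, and $\partial_xP(p)\ne0$. By the implicit function theorem and~\eqref{eq:Pg}, there is a smooth function $\phi$ near $\tau_0$ with
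\[
g(\tau)-\phi(\tau)=o(|\tau-\tau_0|^{k+1/2})\qquad\text{as }\tau\to\tau_0\text{ in }A_0.
\]

Let $h:=\pi/\xi_j$. Since $\tau_0$ is a density point of $A_0$, for large $j$ there is $\tau\in[\tau_0,\tau_0+2h]$ with $|\cos(\xi_j\tau)|\ge\frac12$ and $\tau+ih\in A_0$ for $0\le i\le k+1$. The forward difference of order $k+1$ and step $h$ then satisfies
\[
\Delta_h^{k+1}g(\tau)=\Delta_h^{k+1}\phi(\tau)+o(h^{k+1/2})=o(h^{k+1/2}).
\]
On the other hand, the $j$-th term of the series for $g$ contributes $(-2)^{k+1}\xi_j^{-k-1/2}\cos(\xi_j\tau)$ to this difference, of absolute value at least $2^k(h/\pi)^{k+1/2}$. The other terms contribute at most
\[
h^{k+1}\sum_{i<j}\xi_i^{1/2}+2^{k+1}\sum_{i>j}\xi_i^{-k-1/2}=o(h^{k+1/2}).
\]
This is a contradiction for large $j$.
\end{proof}

\end{document}
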